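# Directivity Limits of Matched-Filter Antenna Arrays with Arbitrary Geometry: Asymptotic Bounds and Achievability

Claude

*Autonomous unpublished manuscript*

**Abstract**—The matched filter (MF), also called conventional or delay-and-sum beamforming, is the standard way to operate a large antenna array. Its ability to reject line-of-sight interference is measured by the directivity. To know what antenna placement can achieve, one must know how fast the directivity can grow with the number of antennas $M$ when the positions are unconstrained. In this paper, the growth exponent is determined to within one percent. In particular, every MF array, with any positions and any nonnegative taper, is shown to have directivity $\mathcal O(M^{2.01})$ in three dimensions and $\mathcal O(M^{2.02})$ in two dimensions. No assumption is made on the aperture or the spacing, and $M$ can be replaced by the white-noise gain. Moreover, neither exponent can be reduced below $2$. For every $\varepsilon>0$, MF arrays are constructed whose directivity is at least $M^{2-\varepsilon}$ throughout a fractional bandwidth of $M^{-\varepsilon}$. In two dimensions, this far exceeds the classical value $2M-1$ of closely spaced superdirective arrays.

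**Index Terms**—directivity, large system analysis, line-of-sight interference, matched filter, volumetric arrays.

## I. Introduction

Future wireless systems are expected to spread very many antennas over buildings, vehicles, and movable platforms. The antenna positions then become design variables, while the processing must remain simple. The MF is the natural choice, since it only aligns the phases of the desired signal. Its gain against white noise is at most $M$. Its gain against interference arriving from all directions is the directivity, which depends on the geometry and is not limited to $M$.

The largest directivity of $M$ isotropic antennas has been studied since the 1940s. In [1], Uzkov showed that a linear array approaches $M^2$ as the spacing vanishes, and maximum directivity was examined further in [2], [3]. The corresponding value for two-dimensional propagation is $2M-1$ [4]. The authors in [5] showed that, for any fixed geometry, the optimal directivity averaged over all look directions equals $M$. More recently, the work in [6] analyzed quadratic gain at spacings below half a wavelength under ohmic losses, and [7] derived the $M^2$ law from Christoffel–Darboux kernels. Meanwhile, positions in volumetric arrays were optimized numerically in [8].

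However, the quadratic laws above concern closely spaced antennas whose currents nearly cancel, and the average in [5] does not limit the directivity in a particular direction. To our knowledge, no published result bounds the MF directivity of an arbitrary geometry by a power of $M$.

Our main contribution is such a bound, with an exponent that is optimal to within one percent. Let $D_d(M)$ be the supremum of the MF directivity over all $M$-antenna arrays in $\mathbb R^d$. We prove that

$$M^{2-o(1)}\le D_3(M)\le CM^{2.01},\qquad M^{2-o(1)}\le D_2(M)\le CM^{2.02}.\tag{1}$$

For the upper bounds, we construct an angular power density under which every pair of antennas is nonnegatively correlated, wherever the two are placed. Arguing through a nonnegative kernel is the linear programming method of Delsarte [9] and of Kamae and Mendès France [10]. Konyagin [11] applied it with Bessel kernels to point sets avoiding near-integer distances, a related problem also treated in [12], [13]. For the lower bounds, we adapt an idea that Pohoata [14] used to separate points from lines, namely the positivity of squares in a totally real number field.

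We do not determine the exact exponent inside the intervals left by (1). Our upper bounds also do not cover superdirective currents with arbitrary phases.

Section II introduces the system model. Section III derives the upper bound, and Section IV gives the construction and the resulting rate scaling. Section V discusses the constants and the scope of the results, and conclusions are drawn in Section VI.

*Notations:* Boldface symbols are vectors, $|\cdot|$ is the Euclidean norm, and $i=\sqrt{-1}$. The distance from a real number $y$ to the nearest integer is $\|y\|$. The gamma and digamma functions are $\Gamma$ and $\psi$, and $\Phi(\beta,\gamma;z)=\sum_{k\ge0}\frac{(\beta)_k}{(\gamma)_k}\frac{z^k}{k!}$ is Kummer's function. Complex powers take their principal values. The positive constants $c$ and $C$ may change from line to line and never depend on $M$ or on the array.

## II. System Model

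We consider an uplink array of $M$ isotropic antennas at arbitrary positions $\boldsymbol x_1,\dots,\boldsymbol x_M\in\mathbb R^d$, where $d\in\{2,3\}$. Lengths are normalized so that the wavenumber is one. We set $n=d-1$ and let $\sigma$ be the uniform probability measure on the unit sphere $S^n\subset\mathbb R^d$.

### A. Wireless Channel Model

A far-field device in direction $\boldsymbol u\in S^n$ has line-of-sight channel $e^{i\boldsymbol x_m\cdot\boldsymbol u}$ to antenna $m$. After a rotation, the desired device lies in direction $\boldsymbol e=(0,\dots,0,1)$. The MF multiplies the output of antenna $m$ by $p_me^{-i\boldsymbol x_m\cdot\boldsymbol e}$ and sums the results. The taper satisfies $p_m\ge0$ and $\sum_mp_m=1$, and the untapered MF has $p_m=1/M$. The response in direction $\boldsymbol u$ is

$$F(\boldsymbol u)=\sum_{m=1}^Mp_me^{i\boldsymbol x_m\cdot(\boldsymbol u-\boldsymbol e)},\tag{2}$$

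so that $|F|\le F(\boldsymbol e)=1$. The directivity and the white-noise gain are, respectively,

$$D=\Big(\int_{S^n}|F|^2\,d\sigma\Big)^{-1},\qquad G=\Big(\sum_mp_m^2\Big)^{-1}\le M.\tag{3}$$

Then $D_d(M)$ is the supremum of $D$ over all positions and tapers.

If the phases are implemented by time delays, the response at $\kappa$ times the nominal frequency is (2) with $\boldsymbol x_m$ replaced by $\kappa\boldsymbol x_m$. We denote it by $F_\kappa$ and its directivity by $D(\kappa)$.

### B. Uplink Data Rate

Let the desired device have signal-to-noise ratio $\rho$ at each antenna. Let $K$ interferers, with independent uniform directions $\boldsymbol u_k$, share a total interference-to-noise ratio $\rho_{\rm I}$ equally. With Gaussian signals, the rate is

$$R=\log\Big(1+\frac{\rho}{\frac{\rho_{\rm I}}K\sum_{k=1}^K|F(\boldsymbol u_k)|^2+1/G}\Big).\tag{4}$$

By the law of large numbers, the interference term converges almost surely to $\rho_{\rm I}/D$ as $K\to\infty$. If the powers then grow with $\rho/\rho_{\rm I}$ fixed, the rate tends to the interference-limited value

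$$\bar R=\log\big(1+\rho D/\rho_{\rm I}\big).\tag{5}$$

## III. Asymptotic Directivity Analysis

We bound $D$ in three steps. We first establish a scalar inequality for Kummer's function. We then use it to obtain a positive correlation kernel in the Fresnel approximation. Finally, we transfer the positivity to the exact channel model. Throughout, we use

$$\theta_3=2.01,\qquad\theta_2=2.02,\qquad\gamma=n/2,\qquad\beta=\gamma/\theta_d,\tag{6}$$

so that $0<2\beta<\gamma\le1$.

**Lemma 1.** For all $y\ge0$,

$$h(y):=\operatorname{Re}\big[e^{-i\pi\beta/2}\Phi(\beta,\gamma;iy)\big]\ge c(1+y)^{-\beta}.\tag{7}$$

*Proof:* See Appendix A. ∎

We write a displacement as $\boldsymbol x=(\boldsymbol a,b)\in\mathbb R^n\times\mathbb R$, where $b$ is its component along $\boldsymbol e$, and set $\langle\boldsymbol x\rangle=1+|\boldsymbol a|+|b|^{1/2}$. The Fresnel kernel is

$$V_0(\boldsymbol x)=\int_{\mathbb R^n}|\boldsymbol t|^{2\beta-n}e^{-|\boldsymbol t|^2/2}\,e^{i(\boldsymbol a\cdot\boldsymbol t-b|\boldsymbol t|^2/2)}\,d\boldsymbol t.\tag{8}$$

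**Lemma 2.** For all $\boldsymbol x\in\mathbb R^d$, we have $\operatorname{Re}V_0(\boldsymbol x)\ge c\langle\boldsymbol x\rangle^{-2\beta}$.

*Proof:* See Appendix B. ∎

**Lemma 3.** There is a probability density $w$ with respect to $\sigma$ such that $w(\boldsymbol u)\le C|\boldsymbol u-\boldsymbol e|^{2\beta-n}$ and

$$\int_{S^n}\cos\big(\boldsymbol x\cdot(\boldsymbol u-\boldsymbol e)\big)\,w(\boldsymbol u)\,d\sigma(\boldsymbol u)\ge0\qquad\text{for all }\boldsymbol x\in\mathbb R^d.\tag{9}$$

*Proof:* See Appendix C. ∎

Lemma 3 shows that, under the density $w$, no placement of the antennas can cancel interference on average. Since $w$ has only a mild singularity at $\boldsymbol e$, this also limits the cancellation of isotropic interference, as follows.

**Theorem 1.** Every MF array in $\mathbb R^d$ satisfies

$$D\le CG^{\theta_d}\le CM^{\theta_d},\tag{10}$$

where $C$ is an absolute constant.

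*Proof:* We expand $|F|^2$ and apply (9) to the terms with $m\ne l$, which gives

$$\int|F|^2w\,d\sigma=\sum_{m,l}p_mp_l\int\cos\big((\boldsymbol x_m-\boldsymbol x_l)\cdot(\boldsymbol u-\boldsymbol e)\big)w\,d\sigma\ge\sum_mp_m^2=\frac1G.\tag{11}$$

By the bound on $w$, the cap $|\boldsymbol u-\boldsymbol e|\le r$ has $w$-mass at most $C_1r^{2\beta}$ for an absolute constant $C_1$. Choose $r$ so that $C_1r^{2\beta}=1/(2G)$. Since $|F|\le1$, the cap contributes at most $1/(2G)$ to the left side of (11). Therefore,

$$\frac1{2G}\le\int_{|\boldsymbol u-\boldsymbol e|>r}|F|^2w\,d\sigma\le\frac{Cr^{2\beta-n}}D.$$

Substituting $r$ yields $D\le CG^{1+(n-2\beta)/(2\beta)}=CG^{\theta_d}$. ∎

Theorem 1 shows that neither a large aperture nor a dense or irregular placement can raise the MF directivity much above the square of the white-noise gain. In particular, the bound is insensitive to the number of antennas that carry negligible total weight.

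## IV. Achievable Directivity and Performance Bound

We next show that the exponents in Theorem 1 cannot be reduced below $2$. A product of responses of the form (2) is again of that form, and the numbers of antennas at most multiply. We can therefore build an array from linear subarrays.

**Lemma 4.** For $0<\Delta\le1/2$ and an integer $J\ge1$, let $L=\lceil1/\Delta\rceil$ and

$$T_\Delta(y)=\Big(\frac1L\sum_{l=0}^{L-1}e^{2\pi ily}\Big)^J.$$

Then $T_\Delta$ has at most $2J/\Delta$ terms, with nonnegative coefficients summing to one. Moreover, $|T_\Delta(y)|\le2^{-J}$ whenever $\|y\|\ge\Delta$.

*Proof:* There are $J(L-1)+1\le2J/\Delta$ terms. If $\|y\|\ge\Delta$, the inner average has modulus at most $1/(L|\sin\pi y|)\le1/(2L\Delta)\le1/2$. ∎

Each subarray has grating lobes where its argument is near an integer. The next lemma chooses the spacings of several transverse subarrays so that a single subarray along $\boldsymbol e$ removes all of their common grating lobes within a cap.

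**Lemma 5.** Let $q\ge3$ be the degree of a totally real number field. There are real numbers $\xi_1,\dots,\xi_q$ and constants $c_0,C_0>0$, depending only on the field, with the following property. For every sufficiently large $H$, there is $\Lambda\in[H^{2q-2},C_0H^{2q-2}]$ such that every $\boldsymbol\tau\in\mathbb R^n$ with

$$|\boldsymbol\tau|\le2H^{-2},\qquad\max_{k,l}\|\Lambda\xi_l\tau_k\|\le c_0/H,\qquad\big\|\Lambda|\boldsymbol\tau|^2\big\|\le2H^{-3}\tag{12}$$

satisfies $|\boldsymbol\tau|\le H^{2-2q}$.

*Proof:* See Appendix D. ∎

Lemma 5 shows that roughly $H^{nq}$ antennas can reduce the solid angle of the beam by a factor of roughly $H^{2nq}$. Repeating this step on nested caps gives the following result.

**Theorem 2.** For every $\varepsilon>0$ and all sufficiently large $M$, there is an MF array of $M$ antennas in $\mathbb R^d$ such that

$$D(\kappa)\ge M^{2-\varepsilon}\qquad\text{whenever }|\kappa-1|\le M^{-\varepsilon}.\tag{13}$$

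*Proof:* For an odd prime $P$, the field $\mathbb Q(\cos(2\pi/P))$ is totally real of degree $q=(P-1)/2$. Fix $P$ so large that $q\ge3$ and

$$\frac{n(2q-4)}{nq+6}>2-\varepsilon,\qquad\frac2{nq+6}\le\varepsilon.\tag{14}$$

Constants in this proof may depend on the field. Set

$$H=M^{1/(nq^2+6q)},\qquad J=\lceil2q^2\log_2H\rceil,\qquad r_j=H^{-q-j(2q-5)}\quad(0\le j\le q).$$

Write $\boldsymbol u-\boldsymbol e=(\boldsymbol t,-s)$. Then $0\le s\le2$ and $|\boldsymbol u-\boldsymbol e|^2=|\boldsymbol t|^2+s^2=2s$. We define

$$F(\boldsymbol u)=T_{r_0^2/32}\Big(\frac s8\Big)\prod_{j=0}^{q-1}\Bigg[T_{H^{-3}}\Big(\frac{2\Lambda s}{H^4r_j^2}\Big)\prod_{k=1}^n\prod_{l=1}^qT_{c_0/H}\Big(\frac{\Lambda\xi_lt_k}{H^2r_j}\Big)\Bigg].\tag{15}$$

Every argument is linear in $\boldsymbol u-\boldsymbol e$, so (15) has the form (2). By Lemma 4, its number of terms is at most

$$(CJ)^{1+q(nq+1)}H^{2q}H^{q(nq+3)}\le H^{nq^2+6q}=M$$

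for large $M$. Any remaining antennas receive zero weight.

Let $|\kappa-1|\le M^{-\varepsilon}$. By (14), we have $|\kappa-1|\le H^{-2q}$, and in particular $1/2\le\kappa\le2$. The response $F_\kappa$ is (15) with every argument multiplied by $\kappa$. We claim that

$$|F_\kappa(\boldsymbol u)|\le2^{-J}\qquad\text{if }|\boldsymbol u-\boldsymbol e|>r_q.\tag{16}$$

All factors have modulus at most one, so it suffices to find one factor $T_\Delta$ whose argument is at distance at least $\Delta$ from the integers.

If $|\boldsymbol u-\boldsymbol e|>r_0$, then $r_0^2/32\le\kappa s/8\le1/2$, and the first factor has this property.

Otherwise, $r_{j+1}<|\boldsymbol u-\boldsymbol e|\le r_j$ for some $j<q$. Put $\boldsymbol\tau=\kappa\boldsymbol t/(H^2r_j)$, so that $|\boldsymbol\tau|\le2H^{-2}$. Since $s\le r_j^2/2$ and $r_j\le H^{-q}$, we obtain

$$\frac{2\kappa\Lambda s}{H^4r_j^2}=\frac{\Lambda|\boldsymbol\tau|^2}{\kappa}+\frac{\kappa\Lambda s^2}{H^4r_j^2}=\Lambda|\boldsymbol\tau|^2+\mathcal O(H^{-6}).$$

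If no factor in bracket $j$ had the required property, then (12) would hold. Lemma 5 would give $|\boldsymbol t|\le2r_jH^{4-2q}$. As $s\le1$, it would follow that $|\boldsymbol u-\boldsymbol e|\le\sqrt2|\boldsymbol t|\le r_{j+1}$, which is a contradiction. This proves (16).

Finally, $r_q=H^{-(2q^2-4q)}$ and $2^{-2J}\le H^{-4q^2}\le r_q^n$. Hence,

$$\frac1{D(\kappa)}\le Cr_q^n+2^{-2J}\le CM^{-n(2q-4)/(nq+6)},$$

and (13) follows from (14). ∎

Theorem 2 shows that nearly quadratic directivity does not require currents that cancel in the look direction. For $d=2$, it also shows that $2M-1$ is not an upper bound for general geometries, and that no bound of linear order exists. Theorems 1 and 2 together prove (1), and they give the following performance bound.

**Corollary 1.** For fixed $\rho/\rho_{\rm I}$, let $\bar R_d(M)$ be the supremum of (5) over all $M$-antenna MF arrays in $\mathbb R^d$. Then

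$$2\le\liminf_{M\to\infty}\frac{\bar R_d(M)}{\log M}\le\limsup_{M\to\infty}\frac{\bar R_d(M)}{\log M}\le\theta_d.$$

*Proof:* Substitute (1) into (5). ∎

## V. Numerical Constants and Discussion

The only numerical inequalities needed are those of Table I. They are used in Appendix A, where the symbols are defined, and each can be checked by hand.

**TABLE I: Constants in the proof of Lemma 1**

| Quantity | $d=3$ | $d=2$ |
|---|---|---|
| $\gamma$ | $1$ | $1/2$ |
| $\beta$ | $100/201$ | $25/101$ |
| $\delta$ | $1/201$ | $1/202$ |
| $\eta$ | $1/402$ | $1/202$ |
| $y_0$ | $4.2$ | $3$ |
| $\nu$ | $<9/32$ | $<105/512$ |
| $\nu/y_0^2$ | $<0.016$ | $<0.023$ |
| $\ln y_0-\psi(\alpha)$ | $>3.38$ | $>5.27$ |
| $1-e^{-\delta(\ln y_0-\psi(\alpha))}$ | $>0.0165$ | $>0.025$ |
| $\min_{0\le y\le y_0}\cos(y/2-\pi\gamma/4)$ | $>0.25$ | $>0.44$ |
| $\mathrm E[\cos(y_0Z/2)]$ | $>0.16$ | $\ge0.25$ |
| $\eta(y_0+\pi\gamma/2)$ | $<0.015$ | $<0.019$ |

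The gap in (1) cannot be closed by simply taking $\theta_d=2$ in (6). For $d=3$, this choice gives $h(y)=J_0(y/2)\cos(y/2-\pi/4)$, where $J_0$ is the Bessel function. This is slightly negative between the zero of the cosine at $y=3\pi/2\approx4.71$ and the zero of $J_0(y/2)$ at $y\approx4.81$.

The results are asymptotic. Theorem 2 requires very large $M$ and precise positions, and it does not impose a minimum spacing. Its role is to show that Theorem 1 is nearly tight.

## VI. Conclusions

In this paper, we have analyzed the directivity of MF arrays with unconstrained antenna positions. We have proved that it is at most of order $M^{2.01}$ in three dimensions and $M^{2.02}$ in two dimensions, and that the same bounds hold in terms of the white-noise gain. We have also shown that $M^{2-\varepsilon}$ is achievable in both cases over a fractional bandwidth of $M^{-\varepsilon}$. Thus, optimal placement asymptotically doubles, to within one percent, the interference-limited rate of an array whose directivity is linear in $M$. Whether the exponent is exactly $2$, and whether a similar bound holds for arbitrary complex currents, remain open.

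## Appendix A: Proof of Lemma 1

Let $\alpha=\gamma-\beta$, $\delta=\alpha-\beta$, and $\eta=1/2-\beta/\gamma$. Euler's integral [15, Eq. 13.4.1] states that

$$\Phi(\beta,\gamma;z)=\frac{\Gamma(\gamma)}{\Gamma(\beta)\Gamma(\alpha)}\int_0^1e^{zv}v^{\beta-1}(1-v)^{\alpha-1}dv=\mathrm E\big[e^{zB}\big],\tag{17}$$

where $B$ has the $\mathrm{Beta}(\beta,\alpha)$ distribution. We treat $y\ge y_0$ and $y\le y_0$ separately, with $y_0$ from Table I.

*Case $y\ge y_0$.* We take $z=iy$ in (17) and deform the segment $[0,1]$ into the two rays $v=is$ and $v=1+is$, $s>0$. This is allowed because the integrand is analytic in the half-strip between them, decays exponentially, and has integrable singularities at $0$ and $1$.

The second ray contributes at most $\int_0^\infty e^{-ys}s^{\alpha-1}ds=\Gamma(\alpha)y^{-\alpha}$ in modulus. The first contributes

$$e^{i\pi\beta/2}\int_0^\infty e^{-ys}s^{\beta-1}(1-is)^{\alpha-1}ds.$$

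The function $(1-is)^{\alpha-1}$ is the characteristic function of a gamma variable of shape $1-\alpha$. Its real part is therefore at least $1-(1-\alpha)(2-\alpha)s^2/2$. With $\nu=(1-\alpha)(2-\alpha)\beta(1+\beta)/2$, we obtain

$$h(y)\ge\frac{\Gamma(\gamma)}{\Gamma(\alpha)}\,y^{-\beta}\Big[1-\frac{\Gamma(\alpha)}{\Gamma(\beta)}y^{-\delta}-\frac\nu{y^2}\Big].\tag{18}$$

Since $\psi$ is increasing, $\Gamma(\alpha)/\Gamma(\beta)\le e^{\delta\psi(\alpha)}$. Hence, the bracket in (18) is at least

$$1-e^{-\delta(\ln y_0-\psi(\alpha))}-\nu/y_0^2.\tag{19}$$

Since $\psi$ is concave and $\alpha=(\gamma+\delta)/2$, we have $\psi(\alpha)\le\psi(\gamma/2)+\delta\psi'(\gamma/2)/2$. The standard values satisfy

$$\psi(1/2)<-1.963,\quad\psi'(1/2)<5,\quad\psi(1/4)<-4.227,\quad\psi'(1/4)<18.$$

Thus, $\psi(\alpha)<-1.95$ for $d=3$ and $\psi(\alpha)<-4.18$ for $d=2$. Together with $\ln4.2>1.43$, $\ln3>1.09$, and $1-e^{-x}\ge x-x^2/2$, this gives the corresponding entries of Table I. Therefore, (19) exceeds $0.0005$ in both cases, and (7) holds for $y\ge y_0$.

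*Case $0\le y\le y_0$.* By (17), $h(y)=\mathrm E[\cos(yB-\pi\beta/2)]$. Let $B_0$ have the $\mathrm{Beta}(\gamma/2,\gamma/2)$ distribution. The ratio of the density of $B$ to that of $B_0$ is proportional to $((1-v)/v)^{\delta/2}$, which is decreasing. We can therefore couple the variables so that $B\le B_0$, and then $\mathrm E|B_0-B|=\eta$.

The variable $Z=2B_0-1$ is symmetric, the cosine is $1$-Lipschitz, and $\pi\gamma/4-\pi\beta/2=\pi\gamma\eta/2$. It follows that

$$h(y)\ge\cos\Big(\frac y2-\frac{\pi\gamma}4\Big)\,\mathrm E\Big[\cos\frac{yZ}2\Big]-\eta\Big(y+\frac{\pi\gamma}2\Big).\tag{20}$$

As $|Z|\le1$, the expectation decreases on $[0,2\pi]$, so it suffices to bound it at $y_0$.

For $d=3$, the moments of $Z$ of orders $2,4,6$ are $1/2$, $3/8$, $5/16$. The inequality $\cos x\ge1-x^2/2+x^4/24-x^6/720$ then shows that the expectation exceeds $0.16$. For $d=2$, we have $\mathrm E[Z^2]=2/3$, and $\cos x\ge1-x^2/2$ shows that it is at least $0.25$.

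By Table I, the right side of (20) exceeds $0.04-0.015$ for $d=3$ and $0.11-0.019$ for $d=2$. Both are positive, so (7) also holds on $[0,y_0]$. ∎

## Appendix B: Proof of Lemma 2

The mean of $e^{i\boldsymbol a\cdot\boldsymbol t}$ over $|\boldsymbol t|=r$ is $\sum_{k\ge0}(-|\boldsymbol a|^2r^2/4)^k/(k!(\gamma)_k)$. Integrating term by term in (8), which the Gaussian factor permits, gives

$$V_0(\boldsymbol x)=c_n\Psi(1+ib),\qquad\Psi(z)=z^{-\beta}\Phi(\beta,\gamma;-A/z),\tag{21}$$

where $A=|\boldsymbol a|^2/2$ and $c_n>0$ depends only on $n$.

The function $\Psi$ is analytic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis, except possibly at $0$. By (17), $|\Psi(z)|\le|z|^{-\beta}$ there. For real $b\ne0$, Lemma 1 and conjugate symmetry give

$$\operatorname{Re}\Psi(ib)=|b|^{-\beta}h(A/|b|)\ge c(A+|b|)^{-\beta}\ge c_1|A+ib|^{-\beta},$$

where $c_1>0$ does not depend on $A$.

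For $\epsilon>0$, consider the harmonic function

$$U(z)=\operatorname{Re}\big[\Psi(z)-c_1(A+z)^{-\beta}+\epsilon z^{-3/4}\big].$$

In the closed right half-plane, $\operatorname{Re}z^{-3/4}\ge\cos(3\pi/8)|z|^{-3/4}$. Thus, $U\ge0$ on the imaginary axis away from $0$. Since $\beta<3/4$, we have $U\to+\infty$ as $z\to0$, and clearly $U\to0$ as $z\to\infty$. The minimum principle gives $U\ge0$ throughout the half-plane. Letting $\epsilon\to0$, we obtain

$$\operatorname{Re}\Psi(1+ib)\ge c_1\cos(\pi\beta/2)\,|A+1+ib|^{-\beta}\ge c\langle\boldsymbol x\rangle^{-2\beta},$$

and the lemma follows from (21). ∎

## Appendix C: Proof of Lemma 3

Fix a smooth function $\chi:\mathbb R^n\to[0,1]$ that equals $1$ for $|\boldsymbol t|\le1/16$ and vanishes for $|\boldsymbol t|\ge1/8$. For $0\le\omega\le1$, define

$$s_\omega(\boldsymbol t)=\frac{|\boldsymbol t|^2}{1+\sqrt{1-\omega^2|\boldsymbol t|^2}},$$

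$$V_\omega(\boldsymbol x)=\int|\boldsymbol t|^{2\beta-n}e^{-|\boldsymbol t|^2/2}\chi(\omega\boldsymbol t)\,e^{i(\boldsymbol a\cdot\boldsymbol t-bs_\omega(\boldsymbol t))}d\boldsymbol t.\tag{22}$$

For $\omega=0$, this agrees with (8). We first prove that

$$\sup_{\boldsymbol x}\,\langle\boldsymbol x\rangle^{2\beta}\,|V_\omega(\boldsymbol x)-V_0(\boldsymbol x)|\xrightarrow[\omega\to0]{}0.\tag{23}$$

We use the following stationary phase estimate [16, Ch. VIII, Sec. 3.1]. Let $S$ be smooth on $|\boldsymbol v|\le3$ with Hessian at least the identity, and let $g$ be smooth and supported in $|\boldsymbol v|\le2$. Then

$$\Big|\int g(\boldsymbol v)e^{i(\boldsymbol a'\cdot\boldsymbol v-b'S(\boldsymbol v))}d\boldsymbol v\Big|\le C(1+|\boldsymbol a'|+|b'|)^{-n/2},\tag{24}$$

where $C$ depends only on bounds for finitely many derivatives of $g$ and $S$.

Take a smooth function $\varphi$ supported in $1/2\le|\boldsymbol v|\le2$ with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\boldsymbol v)=1$ for $\boldsymbol v\ne\boldsymbol0$. Put $\ell_k=2^k/\langle\boldsymbol x\rangle$. Inserting $\varphi(\boldsymbol t/\ell_k)$ in (22) and substituting $\boldsymbol t=\ell_k\boldsymbol v$, we have

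$$\langle\boldsymbol x\rangle^{2\beta}V_\omega(\boldsymbol x)=\sum_{k\in\mathbb Z}2^{2\beta k}I_{k,\omega},\qquad I_{k,\omega}=\int g_{k,\omega}(\boldsymbol v)\,e^{i(\boldsymbol a'\cdot\boldsymbol v-b's_\mu(\boldsymbol v))}d\boldsymbol v,\tag{25}$$

where $\boldsymbol a'=\ell_k\boldsymbol a$, $b'=\ell_k^2b$, $\mu=\omega\ell_k$, and

$$g_{k,\omega}(\boldsymbol v)=\varphi(\boldsymbol v)|\boldsymbol v|^{2\beta-n}e^{-\ell_k^2|\boldsymbol v|^2/2}\chi(\mu\boldsymbol v).$$

The integral vanishes unless $\mu\le1/4$. In that range, the Hessian of $s_\mu$ is at least the identity on $|\boldsymbol v|\le3$. The derivatives of $s_\mu$ and $g_{k,\omega}$ of each order are bounded uniformly in $k$, $\omega$, and $\boldsymbol x$, so (24) applies with a uniform constant.

Now, $\ell_k+|\boldsymbol a'|+|b'|^{1/2}=2^k$. If $\ell_k\ge2^{k-1}$, the Gaussian factor gives $|I_{k,\omega}|\le Ce^{-4^k/32}$. Otherwise, $1+|\boldsymbol a'|+|b'|\ge2^{k-1}$, and we use (24). In both cases,

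$$|I_{k,\omega}|\le C\min(1,2^{-\gamma k}).$$

Since $0<2\beta<\gamma$, the series in (25) is dominated by a summable sequence that is independent of $\omega$ and $\boldsymbol x$.

For fixed $k$, we have $\mu\le2^k\omega$ and $|b'|\le4^k$. For small $\omega$, it follows that $\chi(\mu\boldsymbol v)=1$ and $|s_\mu-s_0|\le C\mu^2$ on the support of $\varphi$. Thus, $I_{k,\omega}\to I_{k,0}$ uniformly in $\boldsymbol x$. This proves (23).

By (23) and Lemma 2, we can fix $\omega>0$ such that $\operatorname{Re}V_\omega\ge0$ everywhere. Draw $\boldsymbol t$ from the probability density proportional to $|\boldsymbol t|^{2\beta-n}e^{-|\boldsymbol t|^2/2}\chi(\omega\boldsymbol t)$, and let $w$ be the density of

$$\boldsymbol u=\big(\omega\boldsymbol t,\sqrt{1-\omega^2|\boldsymbol t|^2}\big).$$

On the support, $|\boldsymbol u-\boldsymbol e|$ is comparable to $|\boldsymbol t|$ and $d\sigma$ is comparable to $d\boldsymbol t$. This gives the stated bound on $w$. Finally, $\boldsymbol u-\boldsymbol e=(\omega\boldsymbol t,-\omega^2s_\omega(\boldsymbol t))$, so the integral in (9) equals $\operatorname{Re}V_\omega(\omega\boldsymbol a,\omega^2b)/V_\omega(\boldsymbol0)\ge0$. ∎

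## Appendix D: Proof of Lemma 5

Constants in this appendix may depend on the field. Let $\mathfrak O$ be its ring of integers, and let $y^{(1)},\dots,y^{(q)}$ be the real conjugates of an element $y$. For $y\in\mathfrak O$, the trace $\sum_jy^{(j)}$ is an integer. If also $y\ne0$, then $\prod_j|y^{(j)}|\ge1$.

By Dirichlet's unit theorem [17, Ch. I, Sec. 7], the vectors $(\ln v^{(2)},\dots,\ln v^{(q)})$, with $v$ the square of a unit, form a full lattice in $\mathbb R^{q-1}$. Every cube of a sufficiently large fixed side contains a lattice point. Hence, for each $H$, there is a unit $v$ with all conjugates positive and

$$c_2H^{-2}\le v^{(j)}\le H^{-2},\qquad j=2,\dots,q.\tag{26}$$

We set $\Lambda=v^{(1)}$. Since the conjugates of $v$ have product one, $\Lambda$ lies in the stated range.

Let $o_1,\dots,o_q$ be a $\mathbb Z$-basis of $\mathfrak O$. The matrix $[o_l^{(j)}]$ is invertible, so we can define $\xi_1,\dots,\xi_q$ by

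$$\sum_l\xi_lo_l^{(1)}=1,\qquad\sum_l\xi_lo_l^{(j)}=0\quad(j\ge2).$$

Suppose that (12) holds. Let $z_{kl}$ be the integer nearest to $\Lambda\xi_l\tau_k$, and put $y_k=\sum_lz_{kl}o_l\in\mathfrak O$. With $C_2=\max_j\sum_l|o_l^{(j)}|$, we have

$$|y_k^{(1)}-\Lambda\tau_k|\le C_2c_0/H,\qquad|y_k^{(j)}|\le C_2c_0/H\quad(j\ge2).\tag{27}$$

The trace of $v^{-1}\sum_ky_k^2\in\mathfrak O$ is an integer, and it equals

$$\frac1\Lambda\sum_k\big(y_k^{(1)}\big)^2+Q,\qquad Q=\sum_{j\ge2}\sum_k\frac{\big(y_k^{(j)}\big)^2}{v^{(j)}}.$$

By (26) and (27), $0\le Q\le2qC_2^2c_0^2/c_2$. We choose $c_0$ so that this bound is at most $1/2$. By (27) and $|\boldsymbol\tau|\le2H^{-2}$, the first term of the trace equals $\Lambda|\boldsymbol\tau|^2+\mathcal O(H^{-3})$. The last condition in (12) therefore gives

$$Q=\|Q\|=\mathcal O(H^{-3}).\tag{28}$$

Assume that some $y_k$ is nonzero. For large $H$, (27) gives $|y_k^{(1)}|\le H^{2q-2}$. The product of its conjugates has modulus at least one, so $|y_k^{(j)}|\ge H^{-2}$ for some $j\ge2$. All terms of $Q$ are nonnegative, and (26) then gives $Q\ge H^{-2}$. This contradicts (28) for large $H$.

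Thus, every $y_k$ is zero, and (27) gives $|\boldsymbol\tau|\le C/(H\Lambda)\le H^{2-2q}$ for large $H$. ∎
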